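\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}{Construction}

\title{\bf Short proofs of the cross-intersection theorems\\ for uniform partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider two families of partitions of a $ck$-set into blocks of size $c$, such that every member of the first has at least $t$ blocks in common with every member of the second. Yao, Cao and Zhang determined the pairs with the largest product of sizes, the non-trivial pairs with the largest product, and the non-empty pairs with the largest sum. We give short, self-contained proofs of all three theorems, under weaker conditions on $c$, $k$ and $t$. The proofs rest on the observation that a set of blocks of largest weighted degree in one family is a $t$-cover of the other.
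\end{abstract}

\section{Introduction}

A family of sets is \emph{$t$-intersecting} if every two of its members share at least $t$ elements. By the Erd\H{o}s--Ko--Rado theorem \cite{EKR}, a largest $t$-intersecting family of $k$-subsets of a large set consists of all $k$-subsets through $t$ fixed points. The exact range of this statement is due to Frankl \cite{F1} and Wilson \cite{W}. The largest families without $t$ common points were found by Hilton and Milner \cite{HM} for $t=1$, and by Frankl \cite{F2} and Ahlswede and Khachatrian \cite{AK} in general.

Families $\cF$ and $\cG$ are \emph{cross $t$-intersecting} if $|F\cap G|\ge t$ whenever $F\in\cF$ and $G\in\cG$. The size of such a pair is usually measured by $|\cF||\cG|$, as in \cite{FW,P}, or by $|\cF|+|\cG|$, as in \cite{HM,WZ}.

These notions apply to partitions, regarded as sets of blocks. Write $[ck]=\{1,\dots,ck\}$, and let $\cU_\ell$ be the collection of all sets of $\ell$ pairwise disjoint $c$-subsets of $[ck]$. We call such sets \emph{partial partitions}. The members of $\cU:=\cU_k$ are the \emph{$c$-uniform partitions} of $[ck]$. For a family $\cF$, put $\cF[S]=\{F\in\cF:S\subseteq F\}$. If $S\in\cU_{k-j}$, then $\cU[S]$ has size
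$$u_j:=\frac{(cj)!}{(c!)^j\,j!}.$$

Meagher and Moura \cite{MM} established the Erd\H{o}s--Ko--Rado property of $\cU$ when $c$ or $k$ is large. Yao, Cao and Zhang \cite{YCZ} then proved three theorems on cross $t$-intersecting subfamilies of $\cU$. The purpose of this paper is to simplify their proofs. We begin with the product version of the Erd\H{o}s--Ko--Rado theorem.

\begin{thm}\label{EKR}
Let $c\ge3$, $t\ge1$ and $k\ge t+2$ be integers with $(k-t)^{c-1}\ge(t+1)^2$. Then all cross $t$-intersecting families $\cF,\cG\subseteq\cU$ satisfy $|\cF||\cG|\le u_{k-t}^2$. Equality holds exactly when $\cF=\cG=\cU[T]$ for some $T\in\cU_t$.
\end{thm}

In \cite[Theorem 1.1]{YCZ} it is assumed that $c\ge3+2\log_2t$ or $k\ge2t+2$. These conditions give $(k-t)^{c-1}\ge4t^2$ and $(k-t)^{c-1}\ge(t+2)^2$, respectively, so Theorem \ref{EKR} contains that result. Wen and Lv \cite{WL2} have since proved a product theorem for arbitrary weakly $(r,t)$-spread families (see also Kupavskii \cite{K} for a single family). Their theorem needs $r\ge2e(t+2)^2$, and it does not cover the range of \cite{YCZ}: if $c=3$ and $k=2t+2$, then $\cU$ only admits $r\le u_{t+2}^{1/(t+2)}<\frac92(t+2)^2$.

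Call a subfamily of $\cU$ \emph{non-trivial} if no $t$ blocks are common to all its members. The extremal non-trivial pairs come from three constructions of \cite{YCZ}, in which $k\ge t+3$.

\begin{con}
For $T\in\cU_t$ and $L,M\in\cU_{k-1}$ with $T\subseteq L\cap M$, put
$$\cN_1(T,L,M)=\{F\in\cU[T]:|F\cap L|\ge t+1\}\cup\{F\in\cU\setminus\cU[T]:|F\cap M|=k-2\}.$$
\end{con}

\begin{con}
For $Z\in\cU_{t+2}$, put $\cN_2(Z)=\{F\in\cU:|F\cap Z|\ge t+1\}$.
\end{con}

\begin{con}\label{con3}
Let $e_1,e_2,e_3,e_4$ be distinct blocks such that
$$A_1=\{e_1,e_2\},\quad A_2=\{e_3,e_4\},\quad B_1=\{e_1,e_3\},\quad B_2=\{e_2,e_4\},\quad C=\{e_1,e_4\}$$
belong to $\cU_2$. Put $\cN_3(A_1,A_2,C)=\cU[A_1]\cup\cU[A_2]\cup\cU[C]$, and define $\cN_3(B_1,B_2,C)$ likewise.
\end{con}

\begin{thm}\label{HM}
Let $c\ge6$, $t\ge1$ and $k\ge t+3$ be integers with $(k-t-1)^{c-2}\ge(t+1)^4$. Among all cross $t$-intersecting pairs of non-trivial subfamilies of $\cU$, let $(\cF,\cG)$ have the largest product of sizes. Then we are in one of the following situations.
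\begin{itemize}
\item[\rm(i)] $k\ge2t+4$ or $(k,t)=(5,1)$, and $(\cF,\cG)=(\cN_1(T,L,M),\cN_1(T,M,L))$ for some $T,L,M$ with $|L\cap M|\ge t+\min\{t,2\}$.
\item[\rm(ii)] $k\le2t+3$, and $\cF=\cG=\cN_2(Z)$ for some $Z$.
\item[\rm(iii)] $(k,t)\in\{(4,1),(5,1)\}$, and $(\cF,\cG)=(\cN_3(A_1,A_2,C),\cN_3(B_1,B_2,C))$ for some sets as in Construction \ref{con3}.
\end{itemize}
\end{thm}

This contains \cite[Theorem 1.2]{YCZ}, where it is assumed that $c\ge7+4\log_2t$ or $k\ge2t+3$. Indeed, these conditions give $(k-t-1)^{c-2}\ge32t^4$ and $(k-t-1)^{c-2}\ge(t+2)^4$, respectively. For $k=t+3$, the pairs of Construction 1 listed in \cite{YCZ} appear here under (ii) if $L=M$, and under (iii) otherwise.

The last result concerns the sum and contains \cite[Theorem 1.3]{YCZ}. As is implicit there, the families must be non-empty. For $C\in\cU$, put $\cD(C)=\{F\in\cU:|F\cap C|\ge t\}$.

\begin{thm}\label{SUM}
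Let $c$, $k$ and $t$ be as in Theorem \ref{EKR}. Among all cross $t$-intersecting pairs of non-empty subfamilies of $\cU$, let $(\cF,\cG)$ have the largest sum of sizes, where $|\cF|\le|\cG|$. Then $(\cF,\cG)=(\{C\},\cD(C))$ for some $C\in\cU$.
\end{thm}

We now say what is borrowed and what is simplified. Counting through $t$-covers is the method of \cite{YCZ}, used for non-uniform partitions in \cite{WL1}, and our bound \eqref{product} has the same shape as the bound in \cite{YCZ}. We do not use minimum covers, however. We obtain a suitable cover in one step by maximizing a weighted degree, a device adapted from the spreadness arguments of Alweiss, Lovett, Wu and Zhang \cite{ALWZ} and of Kupavskii and Zakharov \cite{KZ}. This replaces the iteration over covering numbers. It also settles the case of equality at once, so Theorem \ref{EKR} needs neither maximal pairs nor a lemma on how their covers intersect. One telescoping estimate replaces the separate computations for large $c$ and for large $k$.

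For Theorem \ref{HM} we follow \cite{YCZ} in passing to the covers of size $t+1$, and Lemma \ref{degree} is essentially taken from there. The simplification is that a single estimate shows that the two numbers of such covers have product at least $\max\{k-t-1,t+2\}^2$. The rest is a short lemma on $(t+1)$-sets, with no error terms to compare case by case. A division into cases like the one in that lemma is used for sets in \cite{ZLW}. Finally, the proof of Theorem \ref{SUM} in \cite{YCZ} relies on the theory of fragments \cite{WZ} and on the maximality of $S_c\wr S_k$ in $S_{ck}$. Ours is a direct count.

Sections \ref{S2}, \ref{S3} and \ref{S4} prove the three theorems in turn. Section \ref{S5} contains the numerical estimates, of which Theorem \ref{EKR} uses only Lemma \ref{growth}(i). No result from the literature is needed in the proofs.

\section{Proof of Theorem \ref{EKR}}\label{S2}

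From now on $c\ge3$ and $n:=k-t\ge2$. Put
$$v_j=\frac{u_j}{j!}\quad(j\ge0),\qquad w_a=\binom{t+a}{t}\,n!\,v_{n-a}\quad(0\le a\le n).$$
A \emph{$t$-cover} of $\cF\subseteq\cU$ is a partial partition having at least $t$ blocks in common with each member of $\cF$. A set $S\in\cU_{k-j}$ leaves only $cj$ points uncovered. Hence, for any partial partition $G$,
\begin{equation}\label{room}
\text{at most $j$ blocks of $G\setminus S$ occur in members of $\cU[S]$.}
\end{equation}

\begin{lem}\label{key}
Let $\cF,\cG\subseteq\cU$ be non-empty and cross $t$-intersecting. Then $\cG$ has a $t$-cover $A$, of size $t+a$ say, such that $\cF[A]\ne\emptyset$ and every $t$-cover $B$ of $\cF$ satisfies
\begin{equation}\label{onesided}
|\cF|\le\binom{|B|}{t}\frac{n!}{(n-a)!}\,|\cF[A]|\le\binom{|B|}{t}\,n!\,v_{n-a}.
\end{equation}
\end{lem}

\begin{proof}
Give each partial partition $S$ with $|S|\ge t$ the weight
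$$\mu(S)=\frac{|\cF[S]|}{(k-|S|)!}.$$
Choose $A$ of maximum weight and, subject to this, of maximum size. Then $\cF[A]\ne\emptyset$.

Suppose that $|A\cap G|<t$ for some $G\in\cG$. Then every member of $\cF[A]$ contains a block of $G\setminus A$. By \eqref{room}, one such block $e$ lies in at least $|\cF[A]|/(k-|A|)$ of them. Thus $\mu(A\cup\{e\})\ge\mu(A)$, contrary to the choice of $A$. So $A$ is a $t$-cover of $\cG$.

Every member of $\cF$ contains a $t$-subset $T$ of $B$, and $|\cF[T]|=n!\,\mu(T)\le n!\,\mu(A)$ for each such $T$. Together with $|\cF[A]|\le u_{n-a}$, this gives \eqref{onesided}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{EKR}]
We may assume that both families are non-empty. Let $A$ be the $t$-cover of $\cG$ given by Lemma \ref{key}, and let $B$ be the $t$-cover of $\cF$ obtained by exchanging the two families. Write $|A|=t+a$ and $|B|=t+b$. Multiplying the two instances of \eqref{onesided} gives
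\begin{equation}\label{product}
|\cF||\cG|\le w_aw_b.
\end{equation}
We have $w_0=u_n$. For $1\le i\le n$, the hypothesis and Lemma \ref{growth}(i) give
$$w_i\le(t+1)^i\,n!\,v_{n-i}\le n^{i(c-1)/2}\,n!\,v_{n-i}<n!\,v_n=u_n.$$
Hence $|\cF||\cG|\le u_n^2$, and equality forces $a=b=0$. In that case \eqref{onesided} reads $|\cF|\le|\cF[A]|$, so $\cF\subseteq\cU[A]$. Also $\cG\subseteq\cU[A]$, because $A$ is a $t$-cover of $\cG$ of size $t$. As $|\cU[A]|=u_n$, equality holds exactly when $\cF=\cG=\cU[A]$.
\end{proof}

\section{Proof of Theorem \ref{HM}}\label{S3}

The following consequence of \eqref{room} is used here and in Section \ref{S4}.

\begin{lem}\label{avoid}
Let $S\in\cU_{k-j}$ with $j\ge2$, and let $G$, $G'$ be partial partitions. Then at least $\frac35u_j$ members $F$ of $\cU[S]$ satisfy both $F\cap G=S\cap G$ and $F\cap G'=S\cap G'$.
\end{lem}

\begin{proof}
By \eqref{room}, each condition fails for at most $ju_{j-1}$ members of $\cU[S]$. By Lemma \ref{growth}(ii), $ju_{j-1}\le u_j/5$.
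\end{proof}

For the rest of this section, $c$, $k$, $t$, $\cF$ and $\cG$ are as in Theorem \ref{HM}, and
$$m=k-t-1\ge2,\qquad q=\max\{m,t+2\}\ge3.$$
Lemma \ref{numbers} supplies the estimates
\begin{equation}\label{est}
\frac{v_m}{v_{m-1}}>2q^4,\qquad w_1\le(q^2-1)u_m,\qquad w_a\le\frac{w_1}{q^2}\quad(2\le a\le n).
\end{equation}

\begin{lem}\label{lower}
The families $\cN_1(T,L,L)$ and $\cN_2(Z)$ are $t$-intersecting and non-trivial. Moreover, $|\cF||\cG|>(q^2-\frac14)u_m^2$.
\end{lem}

\begin{proof}
Clearly $\cN_2(Z)$ is $t$-intersecting. Each member of $\cN_1(T,L,L)$ has at least $t+1$ blocks of $L$, and a member not containing $T$ misses only one block of $L$. So this family is $t$-intersecting too.

The family $\cN_1(T,L,L)$ contains $\cU[S]$ for the $m$ sets $S\in\cU_{t+1}$ with $T\subseteq S\subseteq L$, and $\cN_2(Z)$ contains $\cU[S]$ for the $t+2$ sets $S\in\binom{Z}{t+1}$. By Lemma \ref{avoid}, the only blocks common to all of $\cU[S]$ are those of $S$. Hence $\cN_2(Z)$ has no common block, and the common blocks of $\cN_1(T,L,L)$ lie in $T$. Since some member of the latter does not contain $T$, both families are non-trivial.

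One of the two families contains $q$ of these families $\cU[S]$, any two of which share $u_{m-1}$ members. By \eqref{est} and $m\ge 2$, we have $u_{m-1}<u_m/(4q^4)$. So its size is at least
$$qu_m-\binom q2u_{m-1}>\Big(q-\frac1{8q^2}\Big)u_m.$$
The optimality of $(\cF,\cG)$ now gives the stated bound.
\end{proof}

Adding members to a family preserves non-triviality. Hence the pair $(\cF,\cG)$ is \emph{maximal}: neither family can be enlarged without destroying the cross $t$-intersecting property.

\subsection{The covers of size $t+1$}

Let $\cA$ be the set of $t$-covers of $\cG$ of size $t+1$, and let $\cB$ be the corresponding set for $\cF$. By non-triviality, neither $\cF$ nor $\cG$ has a $t$-cover of size $t$.

\begin{lem}\label{many}
The families $\cA$ and $\cB$ are cross $t$-intersecting, and $|\cA||\cB|\ge q^2$.
\end{lem}

\begin{proof}
Let $A\in\cA$ and $B\in\cB$. Maximality gives $\cU[A]\subseteq\cF$, and by Lemma \ref{avoid} some $F\in\cU[A]$ has $F\cap B=A\cap B$. Thus $|A\cap B|\ge t$.

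The bound \eqref{product} holds for $(\cF,\cG)$ with $a,b\ge1$. If $a\ge2$ or $b\ge2$, then \eqref{est} gives $|\cF||\cG|\le w_1^2/q^2<(q^2-1)u_m^2$, contrary to Lemma \ref{lower}. So $a=b=1$, and both $\cA$ and $\cB$ are non-empty.

Let $\cF'$ consist of the members of $\cF$ that contain no member of $\cA$. If $\cF'\ne\emptyset$, apply Lemma \ref{key} to $\cF'$ and $\cG$. The resulting cover of $\cG$ lies in a member of $\cF'$, so its size is at least $t+2$. Take $B\in\cB$ in \eqref{onesided}. Since $v_j$ is non-decreasing by Lemma \ref{growth}, we obtain from \eqref{est} that
$$|\cF'|\le(t+1)\,n!\,v_{m-1}=\frac{v_{m-1}}{v_m}\,w_1<\varepsilon u_m,\qquad\text{where }\varepsilon=\frac1{2q^2}.$$
Therefore $|\cF|\le(|\cA|+\varepsilon)u_m$, and by symmetry $|\cG|\le(|\cB|+\varepsilon)u_m$. If $|\cA||\cB|\le q^2-1$, then $|\cA|+|\cB|\le|\cA||\cB|+1\le q^2$, and so
$$|\cF||\cG|\le(q^2-1+q^2\varepsilon+\varepsilon^2)u_m^2<\big(q^2-\tfrac14\big)u_m^2.$$
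This again contradicts Lemma \ref{lower}.
\end{proof}

\begin{lem}\label{degree}
Let $T\in\cU_t$ with $\cA[T]\ne\emptyset$, and let $L$ be the union of the members of $\cA[T]$. Then $L$ is a partial partition, $|G\cap L|=|L|-1$ for every $G\in\cG\setminus\cG[T]$, and $|\cA[T]|=|L|-t\le m$. The same holds with $\cB$ and $\cF$ in place of $\cA$ and $\cG$.
\end{lem}

\begin{proof}
Take $G\in\cG\setminus\cG[T]$, which exists by non-triviality. For each $T\cup\{e\}\in\cA[T]$, the partition $G$ must contain $e$ and exactly $t-1$ blocks of $T$. Hence the blocks of $L$ are pairwise disjoint and $|G\cap L|=|L|-1$. Two members of $\cU$ cannot share exactly $k-1$ blocks, so $|L|\le k-1$.
\end{proof}

\begin{lem}\label{structure}
One of the following holds.
\begin{itemize}
\item[\rm(a)] $|\cA|=|\cB|=m=q$, and some $T\in\cU_t$ lies in every member of $\cA\cup\cB$.
\item[\rm(b)] $t+2=q$, and $\cA=\cB=\binom{Z}{t+1}$ for some $Z\in\cU_{t+2}$.
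\item[\rm(c)] $t=1$, $q=3$, $\cA=\{A_1,A_2,C\}$ and $\cB=\{B_1,B_2,C\}$, as in Construction \ref{con3}.
\end{itemize}
\end{lem}

\begin{proof}
We use a standard fact. Let $S_1$, $S_2$ be $(t+1)$-sets whose intersection $T$ has size $t$, and put $Z=S_1\cup S_2$. If a $(t+1)$-set meets both in at least $t$ elements, then it contains $T$ or is one of the $t$ sets $Z\setminus\{e\}$ with $e\in T$. Indeed, if it does not contain $T$, then it contains $t-1$ elements of $T$ and both elements of $Z\setminus T$.

\medskip\noindent{\bf Case 1.} $\cA\cup\cB$ is $t$-intersecting.

Apply the fact to two distinct members of $\cA\cup\cB$. A set $T\cup\{f\}$ with $f\notin Z$ meets $Z\setminus\{e\}$, for $e\in T$, in only $t-1$ elements. So either all members contain $T$, or all lie in $Z$. Accordingly $|\cA|,|\cB|\le m$ by Lemma \ref{degree}, or $|\cA|,|\cB|\le t+2$. As $|\cA||\cB|\ge q^2$, we get (a) or (b). In (b), any two blocks of $Z$ lie in a common member of $\cA$, so $Z\in\cU_{t+2}$.

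\medskip\noindent{\bf Case 2.} $\cA\cup\cB$ is not $t$-intersecting.

Conclusion (c) is symmetric in $\cA$ and $\cB$, so we may assume that $K=A_1\cap A_2$ has fewer than $t$ elements for some $A_1,A_2\in\cA$. Every $B\in\cB$ satisfies
$$t+1\ge|B\cap A_1|+|B\cap A_2|-|B\cap K|\ge2t-(t-1).$$
Thus $|K|=t-1$, and $B$ consists of $K$ and one element from each of $A_1\setminus K$ and $A_2\setminus K$. Write $S_{ij}=K\cup\{e_i,e_j\}$, with $A_1=S_{12}$ and $A_2=S_{34}$. Then $\cB\subseteq\{S_{13},S_{24},S_{14},S_{23}\}$.

If $|\cB|=1$, then Lemma \ref{degree} gives $|\cA||\cB|\le(t+1)m<q^2$. If $\cB$ consists of two sets sharing $t$ elements, then the fact above and Lemma \ref{degree} give $|\cA||\cB|\le2(m+t)\le4q-4<q^2$. Both are impossible, so after relabelling $S_{13},S_{24}\in\cB$. The previous paragraph, applied to these two sets, yields $\cA\subseteq\{S_{12},S_{34},S_{14},S_{23}\}$.

If $S_{14}$ belongs to one of $\cA$, $\cB$, then $S_{23}$ does not belong to the other. Hence $|\cA|+|\cB|\le6$ and $q^2\le|\cA||\cB|\le9$. It follows that $q=3$, $t=1$ and $|\cA|=|\cB|=3$, and that the two families have the same third member. After exchanging $e_1$ with $e_2$ and $e_3$ with $e_4$ if necessary, this member is $S_{14}$. This is (c).
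\end{proof}

\subsection{The extremal pairs}

\begin{proof}[\bf Proof of Theorem \ref{HM}]
We go through the alternatives of Lemma \ref{structure}.

Suppose that (a) holds, so $k\ge2t+3$. Let $L$ and $M$ be the unions of the members of $\cA$ and of $\cB$. By Lemma \ref{degree}, $L,M\in\cU_{k-1}$, and $|F\cap M|=k-2$ for all $F\in\cF\setminus\cF[T]$. Now let $F\in\cF[T]$, and pick $G\in\cG\setminus\cG[T]$. Then $G\cap L=L\setminus\{e\}$ for some $e\in T$. The other two blocks of $G$ cover $e$ and differ from it, so both meet $e$, and neither belongs to $F$. Thus $F\cap G\subseteq L\setminus\{e\}$, and $|F\cap L|\ge t+1$. We have shown that $\cF\subseteq\cN_1(T,L,M)$, and by symmetry $\cG\subseteq\cN_1(T,M,L)$.

The sizes of the two parts in Construction 1 do not depend on the choice of $L$ and $M$. So both of these families have the size of $\cN_1(T,L,L)$. By Lemma \ref{lower} and optimality, both inclusions are equalities. If $k=2t+3$ and $t\ge2$, then $\cN_2(Z)$ gives a larger product by Lemma \ref{tie}. Hence $k\ge2t+4$ or $(k,t)=(5,1)$.

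It remains to bound $|L\cap M|$. Take $e,e'\in T$, distinct if $t\ge2$. By Lemma \ref{avoid}, there is $F\in\cU[M\setminus\{e\}]$ with $F\cap L=(L\cap M)\setminus\{e\}$. By the same lemma, there is $G\in\cU[L\setminus\{e'\}]$ with $G\cap L=L\setminus\{e'\}$ and $G\cap F=(L\setminus\{e'\})\cap F$. Then $F\in\cF$, $G\in\cG$ and $F\cap G=(L\cap M)\setminus\{e,e'\}$. Therefore $|L\cap M|\ge t+\min\{t,2\}$, and (i) holds.

Suppose that (b) holds, so $k\le2t+3$. A partition missing two blocks of $Z$ meets some $(t+1)$-subset of $Z$ in fewer than $t$ blocks. Thus $\cF,\cG\subseteq\cN_2(Z)$, and maximality gives (ii).

Suppose that (c) holds, so $t=1$ and $k\le5$. Every $F\in\cF$ meets $B_1$, $B_2$ and $C$. If $e_1\in F$, then $F$ contains $A_1$ or $C$, since it meets $B_2$. If $e_1\notin F$, then $F$ contains $A_2$, since it meets $B_1$ and $C$. So $\cF\subseteq\cN_3(A_1,A_2,C)$, and by symmetry $\cG\subseteq\cN_3(B_1,B_2,C)$. These two families are cross $1$-intersecting because $\cA$ and $\cB$ are, and maximality gives (iii).
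\end{proof}

\section{Proof of Theorem \ref{SUM}}\label{S4}

Fix $C\in\cF$, so that $\cG\subseteq\cD(C)$. The pair $(\{C\},\cD(C))$ has sum $1+|\cD(C)|$, so it is enough to show that $\cF=\{C\}$.

Suppose that $\cF$ has another member $C'$. Then $C\setminus C'$ contains two blocks $e_1$, $e_2$. Choose $R\subseteq C\setminus\{e_1,e_2\}$ of size $t-1$, and put $T_i=R\cup\{e_i\}$. By Lemma \ref{avoid}, for each $i\in\{1,2\}$ at least $\frac35u_n$ partitions $F$ satisfy $F\cap C=T_i$ and $F\cap C'=T_i\cap C'\subseteq R$. All of them lie in $\cD(C)\setminus\cG$, and none is counted for both values of $i$. On the other hand, $|\cF|\le|\cG|$ and Theorem \ref{EKR} give $|\cF|\le u_n$. Hence
$$|\cF|+|\cG|\le u_n+|\cD(C)|-\tfrac65u_n<|\cD(C)|,$$
which contradicts optimality.\qed

\section{Inequalities}\label{S5}

Choosing the block through a fixed point gives $u_j=\binom{cj-1}{c-1}u_{j-1}$ for $j\ge1$. Therefore
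\begin{equation}\label{ratio}
r_j:=\frac{v_j}{v_{j-1}}=\frac{u_j}{ju_{j-1}}=\frac1j\prod_{i=1}^{c-1}\Big(1+\frac ci(j-1)\Big).
\end{equation}
Each factor under the product sign is at least $j$, and $r_1=1$.

\begin{lem}\label{growth}
Let $c\ge3$ and $j\ge2$.
\begin{itemize}
\item[\rm(i)] $v_j>j^{a(c-1)/2}\,v_{j-a}$ for $1\le a\le j$.
\item[\rm(ii)] $r_j\ge5$. If $c\ge6$, then $r_j\ge\frac{21}2j^{c-2}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The first two factors in \eqref{ratio} are at least $3j-2$ and $(3j-1)/2$. So $r_j\ge p_j\,j^{c-3}$, where $p_j=(3j-2)(3j-1)/(2j)$. Put $x_j=j^j/(j-1)^{j-1}$. We have $x_2=4<5=p_2$, and $x_j<3j<p_j$ for $j\ge3$. In both cases $x_j<p_j$ and $x_j\le j^2$, whence $r_j>x_j^{(c-1)/2}$. With the convention $0^0=1$ we also have $r_1=x_1=1$. Telescoping gives
$$\frac{v_j}{v_{j-a}}=r_jr_{j-1}\cdots r_{j-a+1}>\left(\frac{j^j}{(j-a)^{j-a}}\right)^{(c-1)/2}\ge j^{a(c-1)/2}.$$

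(ii) We have $r_j\ge p_j\ge5$. If $c\ge6$, the first three factors in \eqref{ratio} are at least $6j-5\ge\frac72j$, $3j-2\ge2j$ and $2j-1\ge\frac32j$.
\end{proof}

\begin{lem}\label{numbers}
The estimates \eqref{est} hold under the hypotheses of Theorem \ref{HM}.
\end{lem}

\begin{proof}
We have $m^{c-2}\ge\max\{m,t+1\}^4\ge(q-1)^4\ge\frac{16}{81}q^4$. Hence $r_m>2q^4$ by Lemma \ref{growth}(ii), and $m^{(c-1)/2}>q^2/2$ because $m\ge2$. Next, $w_1=(t+1)(m+1)u_m\le(q-1)(q+1)u_m$. Finally, for $2\le a\le n$,
$$\frac{w_a}{w_1}=\frac{v_{m-(a-1)}}{v_m}\prod_{i=2}^a\frac{t+i}{i}\le\frac{v_{m-(a-1)}}{v_m}\Big(\frac q2\Big)^{a-1}.$$
For $a=2$ the right side is $q/(2r_m)<q^{-2}$. For $a\ge3$, Lemma \ref{growth}(i) shows that it is less than $(2/q^2)^{a-1}(q/2)^{a-1}\le q^{-2}$.
\end{proof}

\begin{lem}\label{tie}
If $k=2t+3$ and $t\ge2$, then $|\cN_1(T,L,M)|<|\cN_2(Z)|$.
\end{lem}

\begin{proof}
Here $m=t+2\ge4$ and $|\cN_2(Z)|=mu_m-(m-1)u_{m-1}$. The second part of $\cN_1(T,L,M)$ has $t(u_2-1)<(m-2)u_{m-2}$ members. Bounding the first part by three terms of inclusion--exclusion, we get
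$$|\cN_1(T,L,M)|<mu_m-\binom m2u_{m-1}+\binom m3u_{m-2}+(m-2)u_{m-2}.$$
Now $\binom m3+m-2\le(\frac m3+1)\binom{m-1}2$, and $u_{m-1}\ge5(m-1)u_{m-2}$ by Lemma \ref{growth}(ii). So
\[
|\cN_2(Z)|-|\cN_1(T,L,M)|>\binom{m-1}2\Big(5(m-1)-\frac m3-1\Big)u_{m-2}>0.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} R. Ahlswede and L. H. Khachatrian, The complete nontrivial-intersection theorem for systems of finite sets, J. Combin. Theory Ser. A 76 (1996) 121--138.

\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma, Ann. of Math. 194 (2021) 795--815.

\bibitem{EKR} P. Erd\H{o}s, C. Ko and R. Rado, Intersection theorems for systems of finite sets, Quart. J. Math. Oxford Ser. (2) 12 (1961) 313--320.

\bibitem{F1} P. Frankl, The Erd\H{o}s--Ko--Rado theorem is true for $n=ckt$, in: Combinatorics (Keszthely, 1976), Vol. I, North-Holland, 1978, 365--375.

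\bibitem{F2} P. Frankl, On intersecting families of finite sets, J. Combin. Theory Ser. A 24 (1978) 146--161.

\bibitem{FW} P. Frankl and J. Wang, A product version of the Hilton--Milner theorem, J. Combin. Theory Ser. A 200 (2023) 105791.

\bibitem{HM} A. J. W. Hilton and E. C. Milner, Some intersection theorems for systems of finite sets, Quart. J. Math. Oxford Ser. (2) 18 (1967) 369--384.

\bibitem{K} A. Kupavskii, Erd\H{o}s--Ko--Rado type results for partitions via spread approximations, arXiv:2309.00097.

\bibitem{KZ} A. Kupavskii and D. Zakharov, Spread approximations for forbidden intersections problems, Adv. Math. 445 (2024) 109653.

\bibitem{MM} K. Meagher and L. Moura, Erd\H{o}s--Ko--Rado theorems for uniform set-partition systems, Electron. J. Combin. 12 (2005) R40.

\bibitem{P} L. Pyber, A new generalization of the Erd\H{o}s--Ko--Rado theorem, J. Combin. Theory Ser. A 43 (1986) 85--90.

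\bibitem{WZ} J. Wang and H. Zhang, Nontrivial independent sets of bipartite graphs and cross-intersecting families, J. Combin. Theory Ser. A 120 (2013) 129--141.

\bibitem{WL1} J. Wen and B. Lv, On $r$-cross $t$-intersecting families of partitions, arXiv:2602.19464.

\bibitem{WL2} J. Wen and B. Lv, A unified approach to cross-intersection problems with applications to Hilton--Milner type theorems and stability, arXiv:2607.03315.

\bibitem{W} R. M. Wilson, The exact bound in the Erd\H{o}s--Ko--Rado theorem, Combinatorica 4 (1984) 247--257.

\bibitem{YCZ} T. Yao, M. Cao and H. Zhang, Cross-intersection theorems for uniform partitions of finite sets, arXiv:2509.17188.

\bibitem{ZLW} Y. Zhu, B. Lv and K. Wang, On extremal cross $t$-intersecting families with $t$-covering number conditions, arXiv:2605.19424.

\end{thebibliography}

\end{document}
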